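# Hydrogen-covered diamond (100) surfaces of arbitrary roughness: A chemical potential analysis at finite temperature

Claude

*Autonomous unpublished manuscript*

The stable form of hydrogen-covered diamond (100) has been decided by comparing a few periodic structures at zero temperature. We extend the comparison to surfaces of arbitrary roughness and to finite temperature. The model is short ranged and reproduces the published local-density energies of the (2×1):H, (3×1):1.33H, and canted (1×1):2H phases. Its properties are derived rigorously, without simulation. At zero temperature no termination of the lattice lies below the better of (2×1):H and {111} facets. At finite temperature, if facet edges cost little compared with $kT$, a pitted phase appears between these two. Its free energy is strictly below that of the facets and of every flat surface. Macroscopic faceting sets in when $\min[g,(g+2u_1)/3]=kT\ln(kT/\tau)+O(kT)$, where $g$, $u_1$, and $\tau$ are the dimer, steric, and edge energies. In the chemical potential range once assigned to the 3×1 phase, and up to 1100 K, the free energy is fixed to within 2.2 meV per cell and the coverage is at least 1.89 monolayers.

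## I. INTRODUCTION

Diamond (100) is grown and processed in hydrogen, so its stable hydrogenated structures are of practical interest. Smooth samples show the (2×1):H monohydride, which has been imaged with atomic resolution.[1] Exposure to atomic hydrogen can roughen the surface[2] or cover it with pits.[3]

Hong and Chou[4] applied the chemical potential analysis of Northrup[5] to seven flat structures, using the local-density approximation (LDA). They found (2×1):H to be stable for $-17.19<\mu_H<-15.66$ eV. The (3×1):1.33H phase followed, up to $\mu_H=-15.49$ eV, where methane begins to form spontaneously. The same authors later showed that the 3×1 and dihydride phases are unstable against local faceting.[6] That paper is the closest earlier work, and the zero-temperature instability is their result. Other studies have treated further periodic structures,[7,8] low-index surface energies,[9] and the kinetics of etching.[10] On Si(001), steric repulsion was shown to favor steps.[11]

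These stability analyses compare short lists of structures. Once carbon atoms can be added or removed, the number of competing surfaces grows exponentially with area. It has remained open whether one of them is lower in energy, and whether their entropy changes the sequence of phases.

In this study we answer both questions within a model fitted to Ref. 4. We find the ground state among all terminations. We then prove that macroscopic facets survive at finite temperature on one side of a phase boundary, and that a pitted phase is stable on the other. Finally, we bound the free energy and coverage over the whole 3×1 range. The results are exact for the model. No new electronic-structure calculation is involved, and all numbers come from published energies and closed formulas.

## II. CALCULATIONS

The diamond lattice consists of columns along [001], which project onto a square grid $(i,j)$. The height $z$ is measured in atomic layers. A column has sites at $z\equiv0,1,2,3 \pmod 4$ when $(i,j)$ is (even, even), (odd, even), (odd, odd), or (even, odd), respectively. A site is bonded upward to $(i\pm1,j,z+1)$ if $z$ is even, and to $(i,j\pm1,z+1)$ if $z$ is odd. One site lies *above* another if it can be reached from it by upward bonds.

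We use a periodic array of $L\times L$ columns with $L$ even, containing $N=L^2/4$ cells of size 1×1. A *termination* marks each site as occupied or vacant, with all deep sites occupied and all high sites vacant. A *cut bond* joins an occupied site to a vacant one.

The four columns around each grid square carry an infinite helix of bonds, and each bond belongs to two helices. Every helix is cut at least once, so the number of cut bonds obeys

$$n_{\rm cut}\ge 2N. \tag{1}$$

Equality holds exactly when every site above a vacant site is vacant. We call such terminations *minimal*.

In a minimal termination each cut bond pairs two adjacent squares, so the cut bonds form a domino tiling. The tiling's height function[12] recovers the surface. There are about $3.21^N$ such tilings.[13] This helical construction is known in tiling theory,[12] and cubic crystals have an analogous description by rhombi.[14]

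Give each square the *color* $+x$, $-x$, $+y$, or $-y$, according to the horizontal direction of its cut bond, read upward. A region of one color is a perfect {111} facet. Let $\Gamma$ be the set of grid edges separating different colors, and $|\Gamma|$ their number.

A vacant site is *open* if both its lower neighbors are occupied. A *chain* is a maximal line of open sites at one level, with consecutive sites sharing a lower neighbor. Chains run along $x$ at odd levels and along $y$ at even levels. A chain of $k$ sites rests on $k+1$ *chain atoms*, unless it closes around the periodic array.

Two twofold-coordinated atoms flanking an open site may bridge it with a dimer bond. Each atom belongs to at most one dimer, and all remaining cut bonds are terminated by hydrogen. At an unbridged open site, two hydrogen atoms point at each other.

With the carbon chemical potential at its bulk value, we take the total formation energy to be

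$$a\,n_{\rm cut}+W,\qquad W=gD+u_1N_1+u_2N_2+\tau\Lambda. \tag{2}$$

The terms are as follows.

- $a$ is the formation energy of C(111):H per hydrogen atom.
- $D$ is the number of dimers. The energy $g$ includes the return of two hydrogen atoms to the reservoir.
- $N_m$ counts the unbridged open sites flanked by $m$ undimerized atoms. A site between two dimers costs nothing, since the geometry of Ref. 4 puts those hydrogen atoms 2.5 Å apart.
- $\Lambda$ counts the edges of $\Gamma$ that touch no column of an open site or chain atom, and $\tau\ge0$ is the facet-edge energy. On a flat surface $\Lambda=0$.

The three saturated flat phases determine $g$, $u_1$, and $u_2$, as shown in Table I. We write $X=-15.49\ {\rm eV}-\mu_H$, $a=X+\epsilon$, and

$$\Delta=g+2u_1 .$$

TABLE I. Formation energies per 1×1 cell, in eV. The LDA column follows from Table III of Ref. 4.

| Phase | LDA | Eq. (2) | Parameter |
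|---|---|---|---|
| (2×1):H | $0.47+X$ | $2a+g/2$ | $g=0.94-2X-4\epsilon$ |
| (3×1):1.33H | $0.413+4X/3$ | $2a+\Delta/3$ | $u_1=0.15-\epsilon$ |
| canted (1×1):2H | $1.72+2X$ | $2a+u_2$ | $u_2=1.72-2\epsilon$ |

The 3×1 phase lies below (2×1):H when $g>4u_1$. This is $X<0.17$ eV for any $\epsilon$, as in Ref. 4.

Reference 9 gives $-2.760$ eV for C(111):H relative to free hydrogen atoms. Adding the zero-point energy of Ref. 4 (0.293 eV) and shifting $\mu_H$ from the atomic value of $-13.02$ eV gives $\epsilon\approx0.00$ eV. This combines two calculations, so we use it only for numerical illustrations. The derivations assume

$$a\ge0,\qquad 4a+g\ge0,\qquad u_1>0,\qquad u_2\ge\max(\Delta,0).$$

The condition $u_1>0$ expresses the instability found in Ref. 6.

At finite temperature let $\beta=1/kT$. We sum over all minimal terminations, up to vertical translation, and over all dimer arrangements. The formation free energy per cell is

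$$\Omega=2a-kT\,P,\qquad P=\lim_{L\to\infty}\frac{\ln Z}{N},\qquad Z=\sum e^{-\beta W}. \tag{3}$$

Our bounds hold for both the upper and the lower limit. Ideal facets have $\Omega=2a$, so $P>0$ means that the surface does better than faceting.

The atoms of a chain spell a word in the letters M (an undimerized atom) and D (a dimer). Each D has weight $y=e^{-\beta g}$. Each adjacent pair MD or DM has weight $p=e^{-\beta u_1}$, and each pair MM has weight $q=e^{-\beta u_2}$. The *type* of a chain is the number of its ends that are M.

Include an auxiliary factor $\zeta\ge1$ per atom. A run of dimers then has total weight $S$, and the passage from one M to the next has total weight $r$, where

$$S=\frac{\zeta^2y}{1-\zeta^2y},\qquad r=\zeta(q+p^2S).$$

For $\zeta^2y<1$ and $r<1$, the total weights of the three types are

$$w_0=S+\frac{\zeta p^2S^2}{1-r},\qquad w_1=\frac{2\zeta pS}{1-r},\qquad w_2=\frac{\zeta r}{1-r}. \tag{4}$$

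These series still converge for slightly larger $\zeta$. Closed chains, which have $L/2$ atoms, therefore have a total weight exponentially small in $L$. We count them as type 2, which does not change $w_2$ in the limit.

## III. RESULTS AND DISCUSSIONS

### A. Structures

We need five geometric facts about minimal terminations. Each also holds with $x$ and $y$ interchanged. Horizontal distance means $d=\max(|\delta i|,|\delta j|)$.

**(i) Pits.** Upward steps alternate between $x$ and $y$. Hence one of two distinct sites lies above the other if $|\delta z|\ge2d$, and neither does if $|\delta z|\le2d-2$. An open site and the sites above it form a square pyramidal pit with {111} walls.

Every minimal termination is the union of the pits of its open sites. Conversely, any nonempty set of sites, none above another, is the set of open sites of one termination. Two open sites have $|\delta z|\le2d-1$. Given one of them and the column of the other, at most $d$ levels are possible for the second.

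**(ii) Levels of cut bonds.** For each square let $t$ be the level of the lower end of its cut bond. Two squares adjacent along $x$ share one bond per turn of their helices. Either both helices are cut at a shared bond, or both are cut between the same two consecutive shared bonds.

In the second case, let the lower shared bond start at level $z_0$. The three possible cuts are at $t=z_0+1,z_0+2,z_0+3$. Their colors are $(-x,c,+x)$ on the left and $(+x,c,-x)$ on the right, where $c$ is the same $y$ color on both sides. It follows that:

- the change in $t$ from left to right obeys $|\delta t|\le2$;
- $\delta t=-2$ exactly when both squares are $+x$, and $\delta t=2$ exactly when both are $-x$;
- if both squares have $y$ colors, their colors and levels agree.

Thus $\phi=t+2i$ never decreases along a row of squares. It is constant on any connected $+x$ region, and a stretch of two or more squares of a row with constant $\phi$ is entirely $+x$.

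**(iii) A tour of the open sites.** No component of $\Gamma$, unrolled onto the plane, is finite. Otherwise the squares around its outside would form a circuit of one color, say $+x$, with constant $\phi$. By monotonicity every enclosed square would have that value of $\phi$, and so the same color. No color boundary could then be enclosed, a contradiction.

Every component therefore winds around the periodic array and meets one of the lines $i=0$ and $j=0$. Adding these lines makes $\Gamma$ connected. Traversing each edge twice gives a closed walk of length at most

$$2|\Gamma|+4L. \tag{5}$$

This walk visits the column of every open site, because the two cut bonds entering an open site have opposite colors.

**(iv) Chains ending in a dimer.** If a chain at level $z$ ends in D, its end atom is twofold coordinated. The next site along the line, which we call the *outer site*, is then vacant. It is not open, since the chain is maximal. The site four levels beneath it lies below the end atom and is occupied.

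Hence $z$ is the first level at which the outer column contains a site with a vacant lower neighbor. The level of a chain of type 0 or 1 is thus fixed by its horizontal position, its word, and the chains at lower levels. In particular, the lowest chain has type 2.

**(v) Length of the edges.** By (ii), every color change along a row involves a $\pm x$ square. Consider the pit of a chain of bounded length. Apart from $O(1)$ bonds at its floor, its $+x$ cut bonds lie in one plane and have the same $\phi$. In any row they therefore belong to a single run of $+x$ squares, and the same holds for $-x$.

The pit thus accounts for at most four color changes per row in each of the two directions. If its exposed walls fit in a square of side $R$, it contributes at most $8R+O(1)$ to $|\Gamma|$. In particular, the surface with a single pit has $W=O(L)$, so

$$\ln Z\ge-O(L),\qquad P\ge0. \tag{6}$$

### B. Energetics at zero temperature

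**Result 1.** *Among all terminations, including those with overhangs and voids, the lowest formation energy per cell as $L\to\infty$ is*

$$\Omega_0=\min(2a,\;2a+g/2). \tag{7}$$

*For nonminimal terminations, the steric and edge terms may be assigned any nonnegative values.*

Each dimer joins two atoms with two cut bonds each, so $D\le n_{\rm cut}/4$. The total energy is therefore at least $n_{\rm cut}\min(a,a+g/4)$. Both entries are nonnegative, and Eq. (1) gives the lower bound. It is attained by (2×1):H for $g\le0$, and by a single large pit for $g\ge0$.

The two ground states exchange at $\mu_H=-15.96\ {\rm eV}+2\epsilon$. The 3×1 phase is always at least $2u_1/3\approx0.10$ eV per cell above the ground state. No stepped or higher-order structure improves on Eq. (7).

### C. Stability of the facets at finite temperature

From here on $g>0$. A flat termination consists of $L/2$ closed chains. All flat surfaces together therefore have weight exponentially small in $N$ if $r<1$ at $\zeta=1$, that is, if

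$$g>kT\ln\!\left(1+\frac{p^2}{1-q}\right). \tag{8}$$

The right side is 4 meV at 1100 K. Beyond it, flat surfaces have higher free energy than facets, even with the entropy of every monohydride and dihydride arrangement included. The remaining competition is between facets and rough surfaces.

**Result 2.** *Suppose that for some $0<\sigma\le\beta\tau$ the series (4) converge at $\zeta=e^{4\sigma}$ and satisfy*

$$w_0+4w_1^{1/2}+4w_2^{1/3}<\sigma. \tag{9}$$

*Then $\Omega=2a$ exactly, and $\langle|\Gamma|\rangle=O(L)$. All but a vanishing fraction of the surface consists of perfect {111} facets.*

The idea is that chains of types 2, 1, and 0 have three, two, and one free coordinates, respectively, and each coordinate is limited by the length of $\Gamma$.

For a chain of $k$ sites, each site and each interior atom touches at most two edges of $\Gamma$, and each end atom at most three. The total is at most $4(k+1)$, or four per atom. Hence

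$$e^{-\beta\tau\Lambda}\le e^{-\sigma|\Gamma|}\,\zeta^{\text{(number of chain atoms)}} .$$

Write $\sigma=w_0+\sigma_1+\sigma_2+\delta$, with $\sigma_1>4w_1^{1/2}$, $\sigma_2>4w_2^{1/3}$, and $\delta>0$. Then

$$\sum e^{-\beta W+\delta|\Gamma|}\le\sum e^{-(w_0+\sigma_1+\sigma_2)|\Gamma|}\prod_{\rm chains}(\text{word weight}), \tag{10}$$

where the word weights include $\zeta$. We bound the three types separately.

*Type 2.* List these chains in the order in which the walk (5) reaches their first sites. The first chain has at most $L^2$ positions, and fixes the vertical translation. Each later chain is specified by its word, a horizontal displacement $v\ne0$ from its predecessor, and its level.

Put $|v|=|\delta i|+|\delta j|$. By (i) there are at most $|v|$ choices of level. By Eq. (5),

$$e^{-\sigma_2|\Gamma|}\le e^{2\sigma_2L}\prod e^{-\sigma_2|v|/2}.$$

There are $4n$ displacements with $|v|=n$, so each additional chain contributes at most

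$$w_2\sum_{n\ge1}4n^2e^{-\sigma_2n/2}=w_2\frac{\cosh(\sigma_2/4)}{\sinh^3(\sigma_2/4)}\le\frac{64w_2}{\sigma_2^3}<1 .$$

Here we used $(\sinh s/s)^3\ge\cosh s$. The sum over all lists is a convergent geometric series times $e^{O(L)}$.

*Type 1.* List these in the same way. By (iv) their levels need not be recorded. Each additional chain contributes at most

$$w_1\sum_{n\ge1}4ne^{-\sigma_1n/2}\le\frac{16w_1}{\sigma_1^2}<1 ,$$

and the sum over lists is again at most $e^{O(L)}$.

*Type 0.* At level $z$, call a site *covered* if it has a vacant lower neighbor. A *slot* of length $k$ is a run of $k\ge1$ uncovered sites along the chain direction, with a covered site at each end. By (iv), each type-0 chain fills exactly one slot.

For each $k$ there are at most $|\Gamma|$ slots of length $k$, counting all levels. To see this, take a slot along $x$ in the line $j$. The $k+1$ sites beneath it are occupied, so the cut bonds at its two ends have colors $-x$ and $+x$. The row of squares between $j$ and $j+1$ therefore contains an edge of $\Gamma$ within the span of the slot.

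All $x$ slots in this line have levels congruent modulo 4. By (i), four levels higher the two bounding columns and their nearest neighbors inside the slot are all covered. A higher slot is therefore either outside the span or strictly shorter. Slots of equal length thus have nonoverlapping spans and use different edges. The $y$ slots use edges of the other orientation, which proves the claim.

Now fix the two lists and build a surface upward, one level at a time. The listed chains are placed as the lists and (iv) dictate. Let $w_0(k)$ be the total weight of type-0 words with $k$ sites. In each slot of length $k$, insert a given type-0 word with probability $(\text{word weight})/[1+w_0(k)]$, and insert none with probability $1/[1+w_0(k)]$.

Every configuration with the given lists is produced by its own sequence of choices. Since $\sum_kw_0(k)=w_0$, the probability of that sequence is at least

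$$e^{-w_0|\Gamma|}\prod_{\text{type 0}}(\text{word weight}).$$

These probabilities sum to at most one.

The right side of Eq. (10) is therefore at most $e^{O(L)}$. With Eq. (6) this gives $P=0$. Jensen's inequality then gives $\delta\langle|\Gamma|\rangle\le\ln\langle e^{\delta|\Gamma|}\rangle=O(L)$, completing the derivation.

### D. The pitted phase

**Result 3.** *The free energy is strictly below that of the facets if*

$$e^{-\beta g}>e^{8\beta\tau}\left(e^{6\beta\tau}-1\right). \tag{11}$$

*In addition, for large integers $\ell$,*

$$P\ge\frac4{\ell^2}\left[\ln\frac{\ell^3}{6}-\beta\Delta-24\beta\tau\ell-O(\ell^{-1}+\beta\tau)\right]. \tag{12}$$

Both statements follow by restricting $Z$ to arrays of pits with spacing $\ell$. If $\ell$ does not divide $L$, the leftover strips change $\ln Z$ by only $O(L)$.

*Pits with notched crests.* Take $\ell$ even and put unbridged open sites at $(\ell m,\ell n,0)$. Per pit, $\Gamma$ consists of four diagonal staircases and two horizontal crests, each of length $\ell+O(1)$. Thus $\Lambda=6\ell+O(1)$ per pit.

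At level $\ell-5$, the pit at the origin occupies $|i|\le\ell/2-2$ and $|j|\le\ell/2-3$. Each site $(\ell/2,j,\ell-5)$ in this range of $j$ is therefore a slot of length one. The same holds for the sites $(i,\ell/2,\ell-4)$ under the other crest. Omitting a few sites near the crest ends leaves $\ell-O(1)$ slots per pit, none above another. Each may independently be opened and bridged, giving the word D with weight $y$.

A run of $n$ consecutive notches changes the colors only in a strip two squares wide. It creates a $2\times2n$ block capped by one domino at each end. The color boundaries along and inside the block touch chain columns and do not count in $\Lambda$. The caps contribute at most 12 edges, while $2n+2$ crest edges disappear. So $\Lambda$ rises by at most $10-2n\le8n$, and

$$P\ge\frac4{\ell^2}\left[\ell\ln\left(1+ye^{-8\beta\tau}\right)-6\beta\tau\ell-O(1)\right].$$

Under Eq. (11) this is positive for large $\ell$. The energy of the pit floor enters only the $O(1)$ term, so Eq. (11) does not depend on it.

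*Pits with free positions and depths.* Divide the surface into $\ell\times\ell$ blocks. In each block place one chain MDM, which has three open sites and energy $\Delta$. Let its middle site be any lattice site with

$$2d_0+|z|\le\ell-7,$$

where $d_0$ is the distance from the block center.

Two middle sites at distance $d$ then satisfy $|\delta z|\le2d-14$. By (i), no site of one chain, or outer site next to it, lies above or below a site of another chain. Every choice therefore gives a valid surface with exactly these chains.

The allowed region has volume $(2\ell^3/3)[1-O(1/\ell)]$, and there is one site per four units of volume. Each block thus offers $(\ell^3/6)[1-O(1/\ell)]$ choices. Identifying vertical translates divides the total count by at most $\ell$.

At distance $d$ from its block center, the wall of a pit has height within $\ell+O(1)$ of $2d$. The surface is nowhere higher than $2\ell+O(1)$, so the wall is exposed only for $d\le3\ell/2+O(1)$. By (v), $\Lambda\le24\ell+O(1)$ per pit. This proves Eq. (12).

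Results 2 and 3 match up to a constant factor. Define

$$\xi=\exp\left[\beta\min(g,\Delta/3)\right].$$

**Result 4.** *There is an absolute constant $\xi_0$ such that, for $\xi\ge\xi_0$, the surface is macroscopically faceted if $\beta\tau\xi\ge12$, and has $\Omega<2a$ if $\beta\tau\xi\le1/50$.*

For the first statement take $\sigma=12/\xi$, so that $\zeta\to1$ as $\xi\to\infty$. We have

$$y\le\xi^{-1},\qquad q\le p^2y\le\xi^{-3},\qquad py\le\xi^{-2}.$$

The left side of Eq. (9) is then at most $[1+4\sqrt2+4\cdot2^{1/3}+o(1)]/\xi$. The constant is 11.70, so Eq. (9) holds.

For the second statement, if $g\le\Delta/3$ then $y=1/\xi$ and Eq. (11) holds. Otherwise $\xi^3=e^{\beta\Delta}$, and Eq. (12) with $\ell\approx5\xi$ gives

$$\xi^2P\ge\tfrac4{25}\left[\ln\tfrac{125}{6}-2.4-o(1)\right]>0.1. \tag{13}$$

Since $P$ cannot increase with $g$, a single boundary separates $P>0$ from $P=0$, and the free energy is nonanalytic there. For $\tau\ll kT$, wherever this boundary falls in the range considered, it satisfies

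$$\min\!\left(g,\frac{g+2u_1}{3}\right)=kT\left[\ln\frac{kT}{\tau}+c\right],\qquad -4<c<2.5. \tag{14}$$

Faceting thus begins at a higher chemical potential than the zero-temperature value $g=0$. For $g<u_1$ the delay comes from the entropy of dimers on the crests. For $g>u_1$ it comes from the positions and depths of the pits. Between the boundaries (8) and (14), the equilibrium surface has lower free energy than the facets and all flat surfaces. We call this the pitted phase.

### E. The 3×1 range

We next bound the free energy from below without any knowledge of $\tau$.

**Result 5.** *Let the series (4) converge at $\zeta=1$, and let $m$ be a positive integer with $m^2(2m+1)w_2<1$. Then for every $\tau\ge0$,*

$$0\le P\le4\ln(1+w_0+w_1)+\frac4{m^2}. \tag{15}$$

Drop the edge energy. By (iv), chains of types 0 and 1 are specified by a starting column and a word. They contribute at most $(1+w_0+w_1)^{L^2}$.

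For type 2, divide the columns into strips of width $m$, and order the chains in each strip by $i$. The first chain in a strip has at most $mL^2$ placements relative to the level of a reference chain. Each later one has an advance $n\ge0$ in $i$, at most $m$ transverse positions, and at most $n+m$ levels by (i).

The advances in a strip total at most $L$, so we may insert the factor $e^{L/m}\prod e^{-n/m}\ge1$. Each later chain then contributes at most

$$w_2\sum_{n\ge0}m(n+m)e^{-n/m}\le w_2\,m^2(2m+1)<1 .$$

Each of the $\lceil L/m\rceil$ strips contributes at most $\exp[L/m+O(\ln L)]$, which proves Eq. (15).

The same bound controls densities. Multiply the weight of each chain by $\lambda$. Jensen's inequality gives, for the number $n_c$ of chains,

$$\langle n_c\rangle\ln\lambda\le\ln Z(\lambda)-\ln Z(1). \tag{16}$$

The bound (15), with every $w_j$ multiplied by $\lambda$, tends to zero as $\lambda\to0$. Hence $P>0$ implies a positive density of chains, whereas that density vanishes under Eq. (9).

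In the 3×1 range $g\ge4u_1$, we have $y\le\xi^{-2}$ and $py\le\xi^{-5/2}$. Equations (13) and (15) then give, for large $\xi$ and $\beta\tau\xi\le1/50$,

$$0.1\,kT\,e^{-2\Delta/3kT}\le2a-\Omega\le15\,kT\,e^{-2\Delta/3kT}. \tag{17}$$

Applying Eq. (16) with $\lambda=e$ and with a small fixed $\lambda$ shows that the density of chains is also of order $e^{-2\Delta/3kT}$. The mean spacing of pit floors is therefore of order $e^{\Delta/3kT}$. The exponent 2/3 has the same origin as known estimates for antichains among random points in a cube.[15]

The same use of Jensen's inequality shows that $\langle D\rangle/N$ is at most the right side of Eq. (15) with $y$ replaced by $ey$. This bounds the coverage $\theta=2-2\langle D\rangle/N$. The bounds are weakest at $g=4u_1$ and at the highest temperature, where Table II evaluates them. The 3×1 phase, by comparison, has $\theta=1.33$ and an energy at least 0.30 eV per cell above $2a$.

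TABLE II. Bounds for $-15.66\le\mu_H\le-15.49$ eV, $\epsilon=0$, and any $\tau\ge0$. The values of $m$ used in Eq. (15) are in parentheses.

| Temperature | $2a-\Omega$ (meV) | Dimers per cell | Coverage |
|---|---|---|---|
| $\le700$ K | $\le0.04$ (100) | $\le0.0013$ (80) | $\ge1.997$ |
| $\le1100$ K | $\le2.2$ (18) | $\le0.052$ (13) | $\ge1.89$ |

The extent of the pitted phase depends on $\tau$, which is poorly known. Reference 9 places C(110):H about 12 meV per hydrogen atom above C(111):H. That surface has two edges of $\Gamma$ per cut bond, which suggests $\tau\approx6$ meV as an order of magnitude.

At 700 K and $g=0.60$ eV, taking $\sigma=0.07$ makes the left side of Eq. (9) equal to 0.058. For $\tau\ge4.3$ meV, the whole 3×1 range is therefore macroscopically faceted up to 700 K.

At 1100 K, Eqs. (8) and (11) guarantee the pitted phase for $0.004<g<0.025$ eV if $\tau=6$ meV, and for $0.004<g<0.17$ eV if $\tau=2$ meV. These conditions are sufficient, and the true ranges may be wider.

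The model has several limitations. It transfers steric energies from flat surfaces to pit floors. It omits radicals, rebonded steps, and long-range elastic forces, and at finite temperature it omits overhangs. Thermal vibrational free energies and the temperature dependence of the methane limit are not included. The observed roughening and pitting[2,3] occur during etching, so they do not test an equilibrium theory directly. First-principles values of the crest and valley energies would be the most useful further input.

## IV. SUMMARY

We have extended the chemical potential analysis of hydrogen-covered C(100) from a list of periodic structures to surfaces of arbitrary roughness, in a model that reproduces the published LDA energies. At zero temperature, (2×1):H and {111} facets attain the lowest energy among all terminations. At finite temperature and small edge energy, a pitted phase lies between them, and its boundary with the faceted phase is given by Eq. (14). In the range once assigned to the 3×1 phase, the coverage stays close to two monolayers up to 1100 K for every nonnegative edge energy.
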